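\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Coeff}{\operatorname{Coeff}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Finite extensions of Rees algebras]{Finite extensions of Rees
algebras and differential operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G_1\subset\G_2$ be a finite extension of Rees algebras on a smooth
scheme. Villamayor proved that the Diff-algebras which they span again
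form a finite extension. We obtain this theorem by applying one ring
homomorphism, a Taylor expansion, to an equation of integral dependence,
and then reading off leading coefficients. The proof is the same in all
characteristics, and is valid over any noetherian base ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a smooth algebra over a field, and let
$\G=\bigoplus_{n\geq 0}I_nW^n\subset R[W]$ be a Rees algebra, that is, a
finitely generated graded $R$-subalgebra. One calls $\G$ a Diff-algebra
when the ideals $I_n$ decrease and operators of order $r\leq n$ carry
$I_n$ into $I_{n-r}$. Among the Diff-algebras containing a given $\G$
there is a least one, written $G(\G)$.

In resolution of singularities Rees algebras matter only up to integral
closure, so one needs to know that $G$ respects this equivalence. The Main
Theorem of Villamayor's paper \cite[Theorem 6.12]{V} says that it does:
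\emph{if $\G_1\subset\G_2$ is finite, then so is
$G(\G_1)\subset G(\G_2)$.} Our purpose is to give a short proof.

The idea is to adjoin $W^{-1}$ and to use the Taylor expansion
$$T(fW^n)=\sum_\alpha \Delta^\alpha(f)\,W^{n-|\alpha|}\,U^\alpha ,$$
which is a ring homomorphism. It sends $A=G(\G_1)[W^{-1}]$ into $A[[U]]$.
So if $fW^n$ is integral over $\G_1$, then $T(fW^n)$ is integral over
$A[[U]]$. The terms with $|\alpha|\geq n$ already have coefficients in $A$
and can be discarded. What remains is a polynomial, and its coefficients
are seen to be integral over $A$ by removing leading terms one at a time.

Section 2 contains two elementary lemmas on rings. In Section 3 we
construct $G(\G)$ by means of $T$, and in Section 4 we prove the Main
Theorem \ref{main}. Section 5 shows that the argument also applies to
coefficient algebras. Beyond the first properties of noetherian rings and
integral elements, the only input is the local description of differential
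operators recalled in \ref{chart}.

The proof in \cite{V} tests integral dependence on curves, by a criterion
that rests on normalized blow-ups. It then needs the behavior of
Diff-algebras under pull-back, coefficient algebras along a retraction, and
a comparison of slopes through a general monomial arc. As noted there, the
theorem can also be reached through Hironaka's theory of infinitely near
points \cite{H}; see \cite{BGV} for related results. Kawanoue
\cite{K} found the compatibility independently, for filtrations indexed by
real numbers and over an algebraically closed field. He shows that radical
saturation, which involves extracting roots and taking limits of levels,
preserves differential saturation \cite[2.2.3]{K}. A separate argument,
going back to Nagata, identifies radical saturation with integral closure
for rationally and finitely generated filtrations
\cite[2.3.2.4, 2.3.2.7]{K}. The proof below has no use for curves,
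valuations, blow-ups or limits, nor for the finiteness of normalization.

The method is borrowed from Seidenberg \cite{S}, who used a homomorphism
into a power series ring to show that a Hasse--Schmidt differentiation of a
domain preserves its complete integral closure. Lemma \ref{coef} is a
variant, with the usual leading coefficient proof, of the classical fact
that a polynomial integral over $A[U]$ has coefficients integral over $A$
(cf.\ \cite[Chapter 5, Exercise 9]{AM}). Adjoining $W^{-1}$ is a device of
Rees, and in characteristic zero derivations rescaled by powers of the
grading variable are used on such algebras by W{\l}odarczyk \cite{W}. The
generators of $G(\G)$, and their derivation from Taylor expansions, are due
to Villamayor \cite[Theorem 3.4]{V}. What is added here is the observation
that, once $W^{-1}$ is adjoined, his theorem becomes a statement of
Seidenberg's type with a direct proof of a few lines. None of these results
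is assumed in what follows.

\section{Graded rings and integral dependence}

\begin{parrafo}
Rings are commutative with unit. Let $R$ be noetherian. A \emph{Rees
algebra} over $R$ is a graded subring
$\bigoplus_{n\geq0}I_nW^n\subset R[W]$, with $I_0=R$, generated over $R$ by
finitely many homogeneous elements of positive degree. For a graded subring
$A$ of $R[W,W^{-1}]$ we put $A_{\geq0}=A\cap R[W]$.
\end{parrafo}

\begin{lemma}\label{graded}
Let $A=R[W^{-1},g_1W^{m_1},\dots,g_sW^{m_s}]$, with $g_i\in R$ and $m_i>0$.
Write $A=\bigoplus_{n\in\mathbb Z}J_nW^n$.

{\rm 1)} The ideals $J_n$ decrease, and $A_{\geq0}$ is the Rees algebra
generated by the elements $g_iW^j$, $1\leq j\leq m_i$.

{\rm 2)} A homogeneous element of $R[W]$ which is integral over $A$ is
integral over $A_{\geq0}$.
\end{lemma}

\begin{proof}
1) The ideal $J_n$ is generated by the products $g_{i_1}\cdots g_{i_p}$
with $m_{i_1}+\dots+m_{i_p}\geq n$. If $n\geq0$, write $n=j_1+\dots+j_p$
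with $0\leq j_l\leq m_{i_l}$. Then
$g_{i_1}\cdots g_{i_p}W^n=\prod_l g_{i_l}W^{j_l}$.

2) Suppose that $h$ has degree $n\geq 0$ and that
$h^m+a_1h^{m-1}+\dots+a_m=0$, with $a_i\in A$. Taking the component of
degree $mn$ replaces each $a_i$ by its component of degree $in\geq0$.
\end{proof}

Below, $U=(U_1,\dots,U_d)$ is a finite set of variables.

\begin{lemma}\label{coef}
Let $A\subset B$ be rings, with $A$ noetherian. If a polynomial
$P\in B[U]$ is integral over the subring $A[[U]]$ of $B[[U]]$, then its
coefficients are integral over $A$.
\end{lemma}

\begin{proof}
Assume that $P\neq0$. Let $m$ be the degree of a monic equation for $P$,
and let $M\subset B$ be the $A$-module spanned by the finitely many
coefficients of $1,P,\dots,P^{m-1}$. Every power $P^j$ is an
$A[[U]]$-linear combination of these polynomials, so its coefficients lie
in $M$.

Let $bU^\alpha$ be the leading term of $P$ in the lexicographic order. The
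coefficient of $U^{j\alpha}$ in $P^j$ is $b^j$, hence $A[b]\subset M$. As
$A$ is noetherian, $b$ is integral over $A$. Now $P-bU^\alpha$ is integral
over $A[[U]]$, and we conclude by induction on the number of terms.
\end{proof}

\section{Diff-algebras and the Taylor homomorphism}

From now on $V$ is a smooth scheme over a noetherian ring $k$ (in \cite{V},
$k$ is a perfect field), and $\Diff^r_k$ is the sheaf of $k$-linear
differential operators on $V$ of order at most $r$. A Rees algebra over $V$
is a quasi-coherent graded subalgebra of $\calo_V[W]$ which is a Rees
algebra on each member of an affine open covering.

\begin{definition}
A Rees algebra $\bigoplus I_nW^n$ over $V$ is a \emph{Diff-algebra} if
$I_{n+1}\subset I_n$ and $\Diff^r_k(I_n)\subset I_{n-r}$ for all
$0\leq r\leq n$.
\end{definition}

\begin{parrafo}\label{chart}
By smoothness, $V$ is covered by affine open sets $\Spec R$ on which
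$\Omega^1_{R/k}$ has a basis $dx_1,\dots,dx_d$. We call these
\emph{charts}. On a chart there are operators $\Delta^\alpha:R\to R$,
$\alpha\in\mathbb N^d$, compatible with restriction to smaller open sets,
with the following properties \cite[16.11.1--16.11.2, 17.12.4]{EGA}:

\smallskip
a) $\Delta^0$ is the identity, and the $\Delta^\alpha$ with
$|\alpha|\leq r$ form a basis of the $R$-module $\Diff^r_k(R)$.

b) The map $f\mapsto\sum_\alpha\Delta^\alpha(f)U^\alpha$ is a ring
homomorphism $R\to R[[U]]$.

c) $\Delta^\beta\Delta^\alpha=
\binom{\alpha+\beta}{\alpha}\Delta^{\alpha+\beta}$.
\smallskip

Put $B=R[W,W^{-1}]$. In b), replace each $U_i$ by $W^{-1}U_i$, and extend
the map to $B$ by sending $W$ to itself. This gives a ring homomorphism
\begin{equation}\label{T}
T:B\longrightarrow B[[U]],\qquad
T(fW^n)=\sum_{\alpha}\Delta^\alpha(f)\,W^{n-|\alpha|}\,U^\alpha .
\end{equation}
\end{parrafo}

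\begin{proposition}\label{span}
On a chart, let $\G$ be the Rees algebra generated by
$f_1W^{n_1},\dots,f_sW^{n_s}$, $n_i>0$, and set
$$A=R\bigl[\,W^{-1},\ \Delta^\alpha(f_i)W^{n_i-|\alpha|}\ :\
1\leq i\leq s,\ |\alpha|<n_i\,\bigr].$$
Then $T(A)\subset A[[U]]$, and $A_{\geq0}$ is the smallest Diff-algebra
containing $\G$. It is generated over $R$ by the elements
\begin{equation}\label{gens}
\Delta^\alpha(f_i)W^j,\qquad 1\leq j\leq n_i-|\alpha| .
\end{equation}
\end{proposition}

\begin{proof}
The ring $A$ contains $\Delta^\alpha(f_i)W^{n_i-|\alpha|}$ for \emph{every}
$\alpha$, since for $|\alpha|\geq n_i$ this element lies in $R[W^{-1}]$. By
c), $T$ sends each of these elements into $A[[U]]$. It also sends
$R[W^{-1}]$ into $R[W^{-1}][[U]]$. As $T$ is a ring homomorphism,
$T(A)\subset A[[U]]$.

If $A=\bigoplus J_nW^n$, this inclusion says that
$\Delta^\alpha(J_n)\subset J_{n-|\alpha|}$. By a) and Lemma
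\ref{graded},~1), $A_{\geq0}$ is therefore a Diff-algebra, with generators
(\ref{gens}). It contains $\G$, and any Diff-algebra containing $\G$ must
contain these generators.
\end{proof}

\begin{parrafo}
The same elements (\ref{gens}) serve on every smaller affine open set. So,
by minimality, the algebras $A_{\geq0}$ agree on the overlaps of charts.
For any Rees algebra $\G$ over $V$ they patch to the smallest Diff-algebra
$G(\G)$ containing $\G$.
\end{parrafo}

\section{On Diff-algebras and finite extensions}

\begin{theorem}[Main Theorem]\label{main}
Let $V$ be smooth over a noetherian ring $k$, and let $\G_1\subset\G_2$ be
a finite extension of Rees algebras over $V$. Then
$G(\G_1)\subset G(\G_2)$ is a finite extension.
\end{theorem}

\begin{proof}
The inclusion holds by minimality, and finiteness can be checked on a
chart. Let $A$ be the noetherian ring attached to $\G_1$ in Proposition
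\ref{span}, so that $A_{\geq0}=G(\G_1)$ and $T(\G_1)\subset A[[U]]$.

Let $fW^n$ be one of a finite set of homogeneous generators of $\G_2$. It
satisfies a monic equation over $\G_1$. Applying $T$ to the equation, we
find that $T(fW^n)$ is integral over $A[[U]]$. The terms of (\ref{T}) with
$|\alpha|\geq n$ have coefficients in $R[W^{-1}]\subset A$, so their sum
belongs to $A[[U]]$. Hence the polynomial
$$P=\sum_{|\alpha|<n}\Delta^\alpha(f)\,W^{n-|\alpha|}\,U^\alpha$$
is integral over $A[[U]]$, and by Lemma \ref{coef} its coefficients are
integral over $A$.

Since $W^{-1}\in A$, the elements $\Delta^\alpha(f)W^j$,
$1\leq j\leq n-|\alpha|$, are integral over $A$, and so over $G(\G_1)$ by
Lemma \ref{graded},~2). As $fW^n$ runs over the chosen generators, these
finitely many elements generate $G(\G_2)$, by (\ref{gens}). Thus $G(\G_2)$
is finite over $G(\G_1)$.
\end{proof}

\begin{corollary}
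If two Rees algebras $\G_1$ and $\G_2$ over $V$ have the same integral
closure in $\calo_V[W]$, then so do $G(\G_1)$ and $G(\G_2)$.
\end{corollary}

\begin{proof}
The Rees algebra $\G_3$ generated by $\G_1$ and $\G_2$ is finite over each
of them. So $G(\G_3)$ is finite over both $G(\G_1)$ and $G(\G_2)$.
\end{proof}

\section{Further applications}

In \cite{V} the Main Theorem is deduced from a statement on coefficient
algebras along a curve (Proposition 6.11), which is afterwards extended to
smooth subschemes of any dimension (Theorem 6.13). We end by noting that
the argument above treats all dimensions at once.

\begin{parrafo}
Let $S$ be noetherian and let $R=S[[z_1,\dots,z_d]]$, $d\geq1$. This is the
form of the complete local ring of $V$ at a point of a smooth subscheme of
codimension $d$, once a formal retraction is chosen. For
$f=\sum a_\alpha z^\alpha$, $a_\alpha\in S$, the \emph{coefficients} of
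$fW^n$ are the elements $a_\alpha W^{n-|\alpha|}$ with $|\alpha|<n$. If
$\G$ is a Rees algebra over $R$, then $\Coeff(\G)\subset S[W]$ denotes the
$S$-algebra generated by the coefficients of all homogeneous elements of
$\G$.
\end{parrafo}

\begin{theorem}
If $\G_1\subset\G_2$ is a finite extension of Rees algebras over $R$, then
$\Coeff(\G_1)\subset\Coeff(\G_2)$ is a finite extension of Rees algebras
over $S$.
\end{theorem}

\begin{proof}
Consider the ring homomorphism
$$T':R[W]\longrightarrow S[W,W^{-1}][[U]],\qquad
T'(fW^n)=\sum_\alpha a_\alpha W^{n-|\alpha|}U^\alpha .$$
Let $A_i$ be the $S[W^{-1}]$-algebra generated by the coefficients of a
finite set of homogeneous generators of $\G_i$. Then $T'$ sends $R$ and
these generators into $A_i[[U]]$. So $T'(\G_i)\subset A_i[[U]]$, and
$\Coeff(\G_i)\subset(A_i)_{\geq0}$. Equality holds by Lemma
\ref{graded},~1), because for $1\leq j\leq n-|\alpha|$ the element
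$a_\alpha W^j$ is a coefficient of $z_1^{\,n-|\alpha|-j}fW^n$. The proof of
Theorem \ref{main} now applies, with $S$, $A_1$, $T'$ and $a_\alpha$ in
place of $R$, $A$, $T$ and $\Delta^\alpha(f)$.
\end{proof}

\begin{thebibliography}{BGV}

\bibitem[AM]{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to
Commutative Algebra}, Addison-Wesley (1969).

\bibitem[BGV]{BGV} A. Bravo, M. L. Garc\'{\i}a-Escamilla and
O. Villamayor, `On Rees algebras and invariants for singularities over
perfect fields', arXiv:1107.1797.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, `\'El\'ements de
g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie', \emph{Publ. Math.
IH\'ES} 32 (1967).

\bibitem[H]{H} H. Hironaka, `Theory of infinitely near singular points',
\emph{J. Korean Math. Soc.} 40 (2003), 901--920.

\bibitem[K]{K} H. Kawanoue, `Toward resolution of singularities over a
field of positive characteristic. Part I. Foundation; the language of the
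idealistic filtration', \emph{Publ. Res. Inst. Math. Sci.} 43 (2007),
819--909.

\bibitem[S]{S} A. Seidenberg, `Derivations and integral closure',
\emph{Pacific J. Math.} 16 (1966), 167--173.

\bibitem[V]{V} O. Villamayor, `Rees algebras on smooth schemes: integral
closure and higher differential operator', \emph{Rev. Mat. Iberoam.} 24
(2008), 213--242. Statements are numbered here as in arXiv:math/0606795.

\bibitem[W]{W} J. W{\l}odarczyk, `Functorial resolution by torus actions',
arXiv:2203.03090.

\end{thebibliography}
\end{document}
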